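# Pickands constants: log-concavity in the variogram and expansion around the Brownian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Pickands constant $H_\alpha$, $0<\alpha\le2$, which is known exactly only for $\alpha=1$ and $\alpha=2$. We show that the Pickands constant of a Gaussian process with stationary increments is a log-concave function of its variogram. The tangent at Brownian motion gives an explicit upper bound for $H_\alpha$, and a comparison with a Brownian working process gives a lower bound. The two bounds agree to first order at $\alpha=1$. This proves the expansion $H_\alpha=1-\gamma(\alpha-1)+O((\alpha-1)^2)$ predicted by Delorme, Rosso and Wiese, where $\gamma$ is Euler's constant. The second-order term of the lower bound shows that $H_\alpha>1/\Gamma(1/\alpha)$ for every $\alpha\ne1$ sufficiently close to $1$. The conjectured formula $H_\alpha=1/\Gamma(1/\alpha)$ had previously been disproved only for small $\alpha$.

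## 1. Introduction

Let $W$ be a centered Gaussian process on $\mathbb R$ with $W(0)=0$ and $\mathrm E[W(t)-W(s)]^2=2V(t-s)$. The Pickands constant of the variogram $V$ is

$$H(V)=\lim_{T\to\infty}\frac1T\,\mathrm E\sup_{0\le t\le T}e^{W(t)-V(t)}.\tag{1.1}$$

For $V_\alpha(t)=|t|^\alpha$, we write $H_\alpha=H(V_\alpha)$. Since Pickands (1969), $H_\alpha$ has been the constant in the tail asymptotics of suprema of stationary and locally stationary Gaussian processes; see Piterbarg (1996). Only $H_1=1$ and $H_2=1/\sqrt\pi$ are known.

Bounds have been given by Shao (1996), Dębicki, Michna and Rolski (2003), Dębicki and Kisowski (2008) and Dębicki and Hashorva (2020), among others. For example, Shao's upper bound on $[1,2]$ is $(\alpha e/\sqrt\pi)^{2/\alpha}$, and the lower bound of Dębicki and Hashorva is $4^{-1/\alpha}/\Gamma(1+1/\alpha)$. At $\alpha=1$ these equal about $2.35$ and $1/4$. To our knowledge, no earlier bound is exact there.

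Two questions about the dependence on $\alpha$ motivate this paper. The first concerns the expansion

$$H_\alpha=1-\gamma(\alpha-1)+O\big((\alpha-1)^2\big),\qquad\alpha\to1,\tag{1.2}$$

which Delorme, Rosso and Wiese (2017) obtained by a perturbative path-integral calculation. Bisewski, Dębicki and Rolski (2022) rigorously differentiated related supremum functionals at the Brownian point, including finite-horizon versions of (1.1). Passing to $H_\alpha$ requires interchanging the derivative with the limit in (1.1), and we know of no proof even that $H_\alpha$ is differentiable at $1$.

The second question concerns the long-standing conjecture $H_\alpha=1/\Gamma(1/\alpha)$. Harper (2017) disproved it for small $\alpha$, and the simulations of Dieker and Yakir (2014) suggest that it fails more widely. It is hardest to test near $\alpha=1$, where it agrees with (1.2).

We prove (1.2), and we show that the conjectured formula is too small throughout a punctured neighborhood of $\alpha=1$. Our estimates concern the limit (1.1) itself, so no interchange is needed. The upper estimate follows from a structural result, the log-concavity of $V\mapsto H(V)$.

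Section 2 sets up the two comparisons that we use. Section 3 states the resulting bounds, and Section 4 applies them near $\alpha=1$. Section 5 evaluates the bounds, and Section 6 lists what remains open. Assumptions and quoted results are collected in Appendix A, and all proofs are in Appendix B.

## 2. Comparison methodology

Put $Y=W-V$ and $\theta(A)=\mathrm E\sup_{t\in A}e^{Y(t)}$. By the Cameron–Martin formula,

$$\text{under } e^{Y(s)}\,d\mathrm P,\ \text{ the process } Y(s+\cdot)-Y(s)\ \text{ has the law of } Y.\tag{2.1}$$

Hence $\theta$ is translation invariant, and it is clearly subadditive. For $\delta>0$, we may therefore define

$$H^\delta(V)=\lim_{L\to\infty}\frac{\theta(\{0,\delta,\dots,(L-1)\delta\})}{L\delta}=\inf_{L\ge1}\frac{\theta(\{0,\delta,\dots,(L-1)\delta\})}{L\delta}.\tag{2.2}$$

If $V(n\delta)>0$ for all $n\ne0$, then

$$\delta H^\delta(V)=\mathrm P\{Y(n\delta)<0\text{ for all }n\neq0\};\tag{2.3}$$

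see Lemma 1 below. Representations of this type go back to Albin and Choi (2010) and Dieker and Yakir (2014).

For the upper bound, we close the grid into a cycle. On a cycle, any two sites are exchanged by a reflection. This symmetry removes the only terms of the wrong sign from the second derivative of $\log H^\delta$ with respect to $V$.

For the lower bound, we evaluate $e^Y$ at the maximizer of a working process instead of its own maximizer. The working process is a Brownian motion with a deterministic drift, built from the same noise as $W$. Bisewski (2022) used a coupling of this kind to bound the expected supremum of fractional Brownian motion.

Both comparisons lead to the function

$$k(t)=\frac{e^{-t/4}}{2\sqrt\pi\,t^{3/2}},\qquad K_x=\int_0^\infty t^xk(t)\,dt=\frac{4^{x-1}\Gamma(x-1/2)}{\sqrt\pi},\quad x>\tfrac12.\tag{2.4}$$

Note that $K_1=1$. Let $B$ be a standard Brownian motion. For a boundary $g$, define

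$$q_\delta(g)=\mathrm P\{\sqrt2B(n\delta)<g(n\delta)\text{ for all }n\ge1\}.$$

We write $q_\delta(t)$ and $q_\delta(bt^\beta)$ for the boundaries $t\mapsto t$ and $t\mapsto bt^\beta$. By (2.3), $q_\delta(t)^2=\delta H^\delta(V_1)$.

## 3. Theoretical properties

**Theorem 1.** *Let $V$ and $V'$ satisfy Assumption 1 in Appendix A, and let $0<\lambda<1$. Then*

$$H(\lambda V+(1-\lambda)V')\ge H(V)^\lambda H(V')^{1-\lambda}.$$

*The same inequality holds for $H^\delta$, for every $\delta>0$.*

**Remark 1.** Since $H(cV_\alpha)=c^{1/\alpha}H_\alpha$, the function $H$ itself is neither concave nor convex. For $\delta=1$, Theorem 1 says that the extremal index of a Brown–Resnick sequence is log-concave in its variogram. The proof differentiates twice and applies a variance inequality for log-concave perturbations of a Gaussian measure. Cordero-Erausquin, Fradelizi and Maurey (2004) used this general strategy for dilates of symmetric convex sets. Auffinger and Chen (2016) proved a related concavity in the variance for spin glass free energies.

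The tangent of $\log H$ at Brownian motion can be computed exactly.

**Theorem 2.** *If $V$ satisfies Assumptions 1 and 2, then*

$$\log H(V)\le\int_0^\infty V(t)k(t)\,dt-1,\tag{3.1}$$

*with equality for $V=V_1$.*

Apply (3.1) to $cV_\alpha$ with $c=1/(\alpha K_\alpha)$. This gives the following bound.

**Corollary 1.** *For $1/2<\alpha\le2$,*

$$H_\alpha\le e^{1/\alpha-1}(\alpha K_\alpha)^{1/\alpha}.\tag{3.2}$$

To state the lower bound, let $0<\alpha<2$ and set

$$\beta=\frac{1+\alpha}2,\qquad \eta=\frac{\alpha-1}2,\qquad A_x=\frac{\Gamma(x+1)\sin(\pi x/2)}\pi,\qquad a=\frac{\sqrt{A_\alpha A_1}}{A_\beta}.$$

**Theorem 3.** *For $0<\alpha<2$ and all $b,\delta>0$,*

$$H_\alpha\ge(a/b)^{2/\alpha}\,\delta^{-1}q_\delta(bt^\beta)^2.\tag{3.3}$$

**Corollary 2.** *Let $1<\alpha<2$ and $T>0$, and put $b=T^{-\eta}/\beta$. Then*

$$\log H_\alpha\ge\frac2\alpha\log\frac ab+2(bK_\beta-1)-\frac{T\eta^2}{\alpha\beta}-\frac{128\,\eta\,k(T)}T.\tag{3.4}$$

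**Remark 2.** The right side of (3.3) involves only a Gaussian random walk and a deterministic boundary. All the dependence in the fractional Brownian motion has been moved into that boundary. The bound (3.4) tends to $\log H_1=0$ as $\alpha\downarrow1$.

## 4. Expansion around the Brownian case

Define

$$\kappa_-=\gamma-\log4-\frac14+\frac{5\pi^2}{48}\approx-0.031,\qquad \kappa_+=\gamma-\frac12+\frac{\pi^2}4\approx2.545.$$

**Theorem 4.** *As $\varepsilon=\alpha-1\to0$,*

$$-\gamma\varepsilon+\kappa_-\varepsilon^2+o(\varepsilon^2)\le\log H_\alpha\le-\gamma\varepsilon+\kappa_+\varepsilon^2+O(|\varepsilon|^3).$$

*In particular, (1.2) holds.*

The conjectured formula satisfies

$$-\log\Gamma(1/\alpha)=-\gamma\varepsilon+(\gamma-\pi^2/12)\varepsilon^2+O(|\varepsilon|^3).$$

Subtracting this from the lower bound gives the next result.

**Corollary 3.** *We have*

$$\liminf_{\alpha\to1}\frac{\log\{H_\alpha\Gamma(1/\alpha)\}}{(\alpha-1)^2}\ge\frac{3\pi^2}{16}-\log4-\frac14>0.21.$$

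*Hence there is $\varepsilon_0>0$ such that $H_\alpha>1/\Gamma(1/\alpha)$ whenever $0<|\alpha-1|<\varepsilon_0$.*

**Remark 3.** The conjectured formula thus has the correct value and slope at $\alpha=1$, but it fails at second order on both sides. We do not compute $\varepsilon_0$.

## 5. Numerical illustration

Table 1 evaluates (3.2), and (3.4) with $T=6$. The bounds are rounded outward, and no simulation is involved.

**Table 1.** Bounds for $H_\alpha$.

| $\alpha$ | $4^{-1/\alpha}/\Gamma(1+1/\alpha)$ | Lower bound (3.4) | Upper bound (3.2) | $1/\Gamma(1/\alpha)$ |
|---|---|---|---|---|
| 1.10 | 0.293 | 0.933 | 0.965 | 0.942 |
| 1.25 | 0.354 | 0.828 | 0.962 | 0.859 |
| 1.50 | 0.439 | 0.649 | 1.018 | 0.738 |

Both bounds deteriorate away from the Brownian case. Near $\alpha=2$, the lower bound of Dębicki and Hashorva is better than (3.4). The bound (3.4) is also too crude to give Corollary 3, which needs the exact second variation of $q_\delta$.

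## 6. Conclusions and discussions

We have shown that Pickands constants are log-concave in the variogram. We have also determined the derivative of $H_\alpha$ at $\alpha=1$ and separated $H_\alpha$ from $1/\Gamma(1/\alpha)$ near that point. Our results leave open whether $H_\alpha$ has a second derivative at $1$, and whether $H_\alpha\ge1/\Gamma(1/\alpha)$ on all of $(0,2)$. Tangents at other tractable variograms may give sharper upper bounds near $\alpha=2$.

## Appendix A: Regularity conditions

**Assumption 1.** The process $W$ with variogram $V$ has continuous sample paths.

**Assumption 2.** For some $p>1/2$, $V(t)=O(|t|^p)$ as $t\to0$.

**Remark 4.** Assumption 1 is preserved under sums and positive multiples, and it implies $\theta([0,1])<\infty$. Every such variogram is $O(1+t^2)$. The variogram $V_\alpha$ always satisfies Assumption 1, and it satisfies Assumption 2 when $\alpha>1/2$.

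Besides $H_1=1$ and standard Gaussian calculus, we use three classical results.

- **(A)** [Brascamp and Lieb (1976), Theorem 5.1.] Let $\mathrm P'$ have a log-concave density with respect to a Gaussian measure $\mathrm P$ on $\mathbb R^n$. For every linear $\xi$ and every $p\ge1$, $\mathrm E'|\xi-\mathrm E'\xi|^p\le\mathrm E|\xi-\mathrm E\xi|^p$.
- **(B)** [Sparre Andersen (1953).] Suppose that $0=S_0,S_1,\dots,S_n=0$ has exchangeable increments and that $S_0,\dots,S_{n-1}$ are a.s. distinct. Then $\mathrm P\{S_j<0,\ 0<j<n\}=1/n$.
- **(C)** [Harris (1960).] Two events that are decreasing in a family of independent random variables are nonnegatively correlated.

## Appendix B: Proofs of the main results

Throughout, $C$ denotes an absolute constant that may change from line to line.

### B.1. Auxiliary lemmas

**Lemma 1.** *Under Assumption 1:*

*(i) $H^\delta(V)\le H(V)$, and $H^{1/m}(V)\to H(V)$ as $m\to\infty$.*

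*(ii) $H^\delta(V+\epsilon V_1)\ge H^\delta(V)$, and $H^\delta(V+\epsilon V_1)\to H^\delta(V)$ as $\epsilon\downarrow0$.*

*(iii) Identity (2.3) holds whenever $V(n\delta)>0$ for all $n\ne0$.*

*Proof.* (i) The inequality is clear. Let $\delta=1/m$ and let $T$ be an integer. Splitting $[0,T]$ into unit intervals and using translation invariance,

$$\theta([0,T])-\theta(\delta\mathbb Z\cap[0,T])\le T\{\theta([0,1])-\theta(\delta\mathbb Z\cap[0,1])\}.$$

The term in braces tends to zero by dominated convergence.

(ii) Adding $\epsilon V_1$ multiplies $e^Y$ by an independent process with mean one, so Jensen's inequality gives the first claim. By (2.2), $H^\delta(V+\epsilon V_1)$ is an infimum of continuous functions of $\epsilon$. It is therefore upper semicontinuous, which gives the second claim.

(iii) The maximizer over the grid is a.s. unique. Decomposing by its location and using (2.1),

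$$\theta(\{0,\dots,(L-1)\delta\})=\sum_{i=0}^{L-1}\mathrm P\{Y(n\delta)<0,\ -i\le n<L-i,\ n\ne0\}.$$

Divide by $L$ and let $L\to\infty$. ∎

For $N\ge3$, let $\mathcal V_N$ be the convex cone of functions on $\mathbb Z_N$ of the form

$$v(n)=\sum_{j=1}^{N-1}a_j\{1-\cos(2\pi jn/N)\},\qquad a_j=a_{N-j}>0.$$

Given $v\in\mathcal V_N$, let $X$ be the centered stationary Gaussian vector with covariance

$$c(n)=1+\sum_ja_j\cos(2\pi jn/N).$$

Its covariance matrix $\Sigma$ is nonsingular. Put $Y(n)=X_n-X_0-v(n)$ and $\pi_N(v)=\mathrm P\{Y(n)<0,\ n\ne0\}$. For $n\ne0$, put

$$p_N(n)=\frac{e^{-v(n)/4}}{\sqrt{4\pi v(n)}}\,\mathrm P\{Y(j)<0,\ j\ne0,n\mid Y(n)=0\}.\tag{B.1}$$

The first factor is the density of $Y(n)$ at zero.

**Lemma 2.** *The function $\log\pi_N$ is concave on $\mathcal V_N$. For every $w\in\mathcal V_N-\mathcal V_N$,*

$$\frac d{du}\pi_N(v+uw)\Big|_{u=0}=\frac12\sum_{n\ne0}w(n)p_N(n).\tag{B.2}$$

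*Proof.* Decomposing by the maximizer and tilting by $e^{X_i}$ gives

$$\mathrm Ee^{\max_iX_i}=Ne^{c(0)/2}\pi_N(v).\tag{B.3}$$

Since $c(0)$ is affine in $v$, it suffices to prove that the logarithm of the left side is concave. For $r>1$, define

$$f(x)=r^{-1}\log\sum_ie^{rx_i},\qquad F=e^f,\qquad G_i=\partial_if=e^{r(x_i-f)}.$$

Then $\partial_iF=FG_i$ and $\partial_i\partial_jF=F\{rG_i1_{i=j}-(r-1)G_iG_j\}$. Since $\sum_iG_i=1$, every symmetric matrix $D$ satisfies

$$\operatorname{tr}(D\nabla^2F)=\sum_iFG_iD_{ii}+\frac{r-1}2\sum_{i,j}FG_iG_j(D_{ii}+D_{jj}-2D_{ij}).\tag{B.4}$$

The covariance matrix belonging to $v+uw$ is $(I+uM)\Sigma$, where $M$ is a symmetric circulant matrix. For small $u$, let

$$Z(u)=\mathrm EF\big((I+uM)^{1/2}X\big),\qquad U=MX/2.$$

Then $Z'(0)=\sum_i\mathrm E[FG_iU_i]$. As $\operatorname{Cov}(U)=M^2\Sigma/4$, Gaussian integration by parts gives

$$Z''(0)=\mathrm E[U^\top\nabla^2F\,U]-\tfrac14\mathrm E[\nabla F\cdot M^2X]=\mathrm E\operatorname{tr}\big\{(UU^\top-\operatorname{Cov}U)\nabla^2F\big\}.$$

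By (B.4),

$$Z''(0)=\sum_i\mathrm E\big[FG_i(U_i^2-\mathrm EU_i^2)\big]+\frac{r-1}2\sum_{i,j}\mathrm E\big[FG_iG_j\{(U_i-U_j)^2-\mathrm E(U_i-U_j)^2\}\big].\tag{B.5}$$

Because $f$ is convex, the weights

$$FG_i=e^{rx_i-(r-1)f},\qquad FG_iG_j=e^{r(x_i+x_j)-(2r-1)f}$$

are log-concave. Hence (A) applies to the corresponding tilted laws.

The reflection $n\mapsto i+j-n$ preserves the law of $X$, commutes with $M$ and exchanges $i$ and $j$. So $U_i-U_j$ has mean zero under the weight $FG_iG_j$. By (A), every term of the second sum in (B.5) is nonpositive.

By shift invariance, the mean $\mu$ of $U_i$ under the weight $FG_i$ does not depend on $i$. Thus $Z'(0)=Z(0)\mu$, and by (A) the first sum in (B.5) is at most $Z(0)\mu^2$. We conclude that $(\log Z)''(0)\le0$.

The point $v$ was arbitrary, and $0\le f(x)-\max_ix_i\le r^{-1}\log N$. Letting $r\to\infty$ proves the concavity.

For (B.2), take $F=e^{\max_ix_i}$. In the sense of distributions, $\sum_{i,j}\partial_i\partial_jF=F$. For $i\ne j$, $-\partial_i\partial_jF$ is $e^{x_i}$ times the Dirac measure in $x_i-x_j$, restricted to $\{x_i=\max_lx_l\}$. Let $\dot c$ be the derivative of $c$ in $u$, so that $\dot c(0)-\dot c(n)=w(n)$. The heat equation for Gaussian densities [Plackett (1954)] gives

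$$\frac d{du}\big\{e^{-c(0)/2}\mathrm EF\big\}=-\frac12e^{-c(0)/2}\sum_{i\ne j}w(j-i)\,\mathrm E\,\partial_i\partial_jF.$$

Tilting by $e^{X_i}$ shows that $-e^{-c(0)/2}\mathrm E\,\partial_i\partial_jF=p_N(j-i)$. Now use (B.3). ∎

We next pass from cycles to the grid $\delta\mathbb Z$, identifying $\mathbb Z_N$ with the integers in $(-N/2,N/2]$. Herglotz's theorem, applied to the increments of $W$, gives

$$V(n\delta)=\int_{[0,\pi]}\frac{1-\cos n\omega}{1-\cos\omega}\,\rho(d\omega),$$

where $\rho$ has total mass $V(\delta)$ and the integrand is $n^2$ at $\omega=0$.

Move each point of $[0,\pi]$ to a nearest point of $\{2\pi j/N:1\le j\le N/2\}$. Let $V^{(N)}$ be the function obtained from the image of $\rho$. It depends linearly on $V$ and lies in the closure of $\mathcal V_N$. Moreover, $V^{(N)}(n)\to V(n\delta)$ and $V^{(N)}(n)\le n^2V(\delta)$.

Also put $b_N(n)=\delta|n|(N-|n|)/N$. It belongs to $\mathcal V_N$, with $a_j=\delta/\{N(1-\cos(2\pi j/N))\}$. It satisfies $\delta|n|/2\le b_N(n)\le\delta|n|$ and $b_N(n)\to\delta|n|$.

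**Lemma 3.** *Fix $\delta,\epsilon>0$ and let $N\to\infty$. Then*

$$\pi_N(V^{(N)}+\epsilon b_N)\to\delta H^\delta(V+\epsilon V_1).$$

*For $v=b_N$ and each fixed $n\ne0$,*

$$\pi_N(b_N)\to q_\delta(t)^2,\qquad p_N(n)\to q_\delta(t)^2\,\delta k(|n|\delta).$$

*Moreover, $p_N(n)\le\delta^{-1/2}e^{-\delta|n|/8}$ for all $N$ and $n$.*

*Proof.* The probability that the constraints hold on a fixed window $|j|\le L$ converges, because the Gaussian laws converge and the limiting marginals have no atoms. Outside the window,

$$\mathrm P\{Y(j)\ge0\}\le e^{-v(j)/4}\le e^{-\epsilon\delta|j|/8},$$

which is summable uniformly in $N$. With Lemma 1(iii), this proves the limits of $\pi_N$.

Given $Y(n)=0$, the variable $Y(j)$ has mean $-\{v(j)+v(j-n)-v(n)\}/2$ and variance at most $2v(j)$. It is therefore nonnegative with probability at most $e^{-v(j)/64}$ once $v(j)\ge2v(n)$. The same window argument shows that $p_N(n)$ converges to the analogue of (B.1) for the two-sided walk $Y(j)=\sqrt2B(j\delta)-|j|\delta$.

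Let $n>0$. The parts of this walk before $0$, between $0$ and $n$, and after $n$ are independent. The outer parts each stay negative with probability $q_\delta(t)$. By (B), the middle part does so with conditional probability $1/n$. Finally,

$$\frac1n\,\frac{e^{-n\delta/4}}{\sqrt{4\pi n\delta}}=\delta k(n\delta).\tag{B.6}$$

The case $n<0$ is symmetric, and the last bound follows from (B.1). ∎

The final lemma controls perturbations of the linear boundary. For a function $h$ on $[0,\infty)$, define

$$\Phi_h(s,t)=2h(s)h(t)-h(s)^2-\frac st\,h(t)^2,$$

$$Q(h)=-\frac12\int_0^\infty h^2k-\Big(\int_0^\infty hk\Big)^2+\int_0^\infty\!\!\int_0^\infty\Phi_h(s,s+u)k(s)k(u)\,ds\,du.$$

We consider functions that satisfy, for some $M_0$,

$$h(0)=0,\qquad|h(t)-h(s)|\le M_0(1+t)^2(t-s)^{3/4}\quad(0\le s\le t).\tag{B.7}$$

For such functions,

$$|\Phi_h(s,s+u)|\,k(s)k(u)\le CM_0^2(su)^{-3/4}e^{-(s+u)/8}.\tag{B.8}$$

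To see this, put $t=s+u$. If $s\le t/2$, bound the three terms of $\Phi_h$ separately. If $s>t/2$, write $\Phi_h=-\{h(t)-h(s)\}^2+(u/t)h(t)^2$. In both cases $|\Phi_h|\le8M_0^2(1+t)^4(su)^{3/4}$, which gives (B.8).

**Lemma 4.** *Let $h$ be absolutely continuous, eventually constant and satisfy (B.7), with $\|h'\|^2=\int_0^\infty h'^2<\infty$. Put*

$$\Psi(h)=\liminf_{m\to\infty}\log\frac{q_{1/m}(t+h)}{q_{1/m}(t)}.$$

*Then*

$$\Psi(h)\ge\int_0^\infty hk-\frac14\|h'\|^2\tag{B.9}$$

*and*

$$\Psi(h)\ge\int_0^\infty hk+\frac12Q(h)-C\|h'\|^3.\tag{B.10}$$

*Proof.* Fix $\delta$, and write $S_n=\sqrt2B(n\delta)$, $h_n=h(n\delta)$ and $k_n=\delta k(n\delta)$. Let $\mathcal A=\{S_n<n\delta\text{ for all }n\ge1\}$, and define

$$\xi=\frac1{2\delta}\sum_n(h_n-h_{n-1})(S_n-S_{n-1}),\qquad\sigma^2=\operatorname{Var}\xi\le\tfrac12\|h'\|^2.$$

The sum is finite. By the Cameron–Martin formula,

$$L(u):=\log q_\delta(t+uh)=\log\mathrm E\big[1_{\mathcal A}e^{-u\xi-u^2\sigma^2/2}\big].$$

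Jensen's inequality gives

$$L(1)-L(0)\ge L'(0)-\sigma^2/2.\tag{B.11}$$

Next, $-L'''(u)$ is the third central moment of $\xi$ under the weight $1_{\mathcal A}e^{-u\xi}$. This weight remains log-concave when the increments not involved in $\xi$ are integrated out, by Prékopa's theorem. So (A) gives $|L'''(u)|\le C\sigma^3$, and

$$L(1)-L(0)\ge L'(0)+\tfrac12L''(0)-C\|h'\|^3.\tag{B.12}$$

To compute the derivatives, let $R(x)=\mathrm P\{S_n<x_n,\ n\le J\}$ and $q^{(j)}=\mathrm P\{S_n<n\delta,\ n\le j\}$. At the point $x_n=n\delta$, the Markov property, (B) and (B.6) give

$$\partial_nR=k_nq^{(J-n)},\qquad\partial_l\partial_nR=k_lk_{n-l}q^{(J-n)}\quad(l<n).$$

The density $\varphi$ of $(S_1,\dots,S_J)$ satisfies $\sum_l2\delta\min(l,n)\,\partial_l\varphi(x)=-x_n\varphi(x)$. Integrating this identity over the $n$th face of the orthant gives

$$\partial_n^2R=-\tfrac12\partial_nR-\sum_{l>n}\partial_l\partial_nR-\sum_{l<n}\frac ln\,\partial_l\partial_nR.$$

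Now let $J\to\infty$. The derivatives in $u$ converge by the Cameron–Martin representation. The sums converge because $h$ is bounded and $\sum_nk_n<\infty$. We obtain

$$L'(0)=\sum_nh_nk_n,$$

$$L''(0)=-\frac12\sum_nh_n^2k_n-L'(0)^2+\sum_{l,j\ge1}\Phi_h\big(l\delta,(l+j)\delta\big)k_lk_j.$$

By (B.7) and (B.8), the integrands of these Riemann sums are dominated by integrable functions that decrease in each variable. As $\delta\to0$, they therefore converge to $\int hk$ and $Q(h)$. The claims follow from (B.11) and (B.12). ∎

### B.2. Proof of Theorem 1

Apply Lemma 2 to $V^{(N)}+\epsilon b_N$ and $V'^{(N)}+\epsilon b_N$, and let $N\to\infty$. Lemma 3 and Lemma 1(ii) give

$$H^\delta\big(\lambda V+(1-\lambda)V'+\epsilon V_1\big)\ge H^\delta(V)^\lambda H^\delta(V')^{1-\lambda}.$$

Letting $\epsilon\downarrow0$ proves the claim for $H^\delta$. Lemma 1(i) then gives the claim for $H$. ∎

### B.3. Proof of Theorem 2

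By Lemma 2, with $p_N$ evaluated at $b_N$,

$$\log\pi_N(V^{(N)}+\epsilon b_N)\le\log\pi_N(b_N)+\frac1{2\pi_N(b_N)}\sum_{n\ne0}\big\{V^{(N)}(n)+(\epsilon-1)b_N(n)\big\}p_N(n).$$

Lemma 3 and the bound $V^{(N)}(n)\le n^2V(\delta)$ allow us to let $N\to\infty$ by dominated convergence. Then let $\epsilon\downarrow0$. This gives

$$\log H^\delta(V)\le\log H^\delta(V_1)+\sum_{n\ge1}\{V(n\delta)-n\delta\}\,\delta k(n\delta).$$

Take $\delta=1/m\to0$. By Assumption 2, the sum converges to $\int Vk-K_1$. Lemma 1(i) and $H_1=K_1=1$ complete the proof. ∎

### B.4. Proof of Theorem 3

For $0<x<2$, we have $|t|^x=A_x\int_{\mathbb R}(1-\cos\omega t)|\omega|^{-1-x}\,d\omega$. Take two independent white noises $dB_1$ and $dB_2$, and define

$$W_x(t)=\sqrt{A_x}\int_{\mathbb R}|\omega|^{-(1+x)/2}\big\{(\cos\omega t-1)\,dB_1(\omega)+\sin\omega t\,dB_2(\omega)\big\}.$$

Then $W_x$ has variogram $V_x$. With $g(t)=a|t|^\beta$,

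$$\operatorname{Cov}\big(W_\alpha(s),W_1(t)\big)=g(s)+g(t)-g(t-s).\tag{B.13}$$

Let $\mathcal T=\{0,\delta,\dots,(L-1)\delta\}$, and let $\tau$ be the a.s. unique maximizer of $W_1-g$ over $\mathcal T$. Then

$$\theta(\mathcal T)\ge\sum_{s\in\mathcal T}\mathrm E\big[e^{W_\alpha(s)-|s|^\alpha}1_{\{\tau=s\}}\big].$$

By (B.13), the exponential tilt in the term indexed by $s$ turns $W_1(t)-g(t)$ into $W_1(t)-g(t-s)+g(s)$. That term therefore equals

$$\mathrm P\{W_1(t)-W_1(s)<g(t-s)\text{ for all }t\in\mathcal T\setminus\{s\}\}.$$

This probability is at least $q_\delta(at^\beta)^2$, because the increments of $W_1$ on the two sides of $s$ are independent. Hence $H_\alpha\ge\delta^{-1}q_\delta(at^\beta)^2$ for every $\delta>0$.

Since $\beta-1/2=\alpha/2$, Brownian scaling gives $q_\delta(at^\beta)=q_{\lambda\delta}(bt^\beta)$ with $\lambda=(a/b)^{2/\alpha}$. This proves (3.3). ∎

As $m\,q_{1/m}(t)^2\to H_1=1$, we also obtain

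$$\log H_\alpha\ge\frac2\alpha\log\frac ab+2\liminf_{m\to\infty}\log\frac{q_{1/m}(bt^\beta)}{q_{1/m}(t)}.\tag{B.14}$$

### B.5. Proof of Corollary 2

The convex function $bt^\beta$ has slope one at $T$. Let $h(t)=b(t\wedge T)^\beta-(t\wedge T)$, so that $bt^\beta\ge t+h(t)$ for all $t\ge0$. The function $h$ is Lipschitz, and

$$\|h'\|^2=\int_0^T\{1-(t/T)^\eta\}^2\,dt=\frac{2T\eta^2}{\alpha\beta}.$$

For $t\ge T$, Taylor's formula gives $bt^\beta-t-h(t)\le\eta(t-T)^2/(2T)$. Also $k(t)\le k(T)e^{-(t-T)/4}$ there. Consequently,

$$\int_0^\infty hk\ge bK_\beta-1-\frac{64\,\eta\,k(T)}T.$$

Inserting these two relations into (B.9) and (B.14) gives (3.4). ∎

### B.6. Proof of Theorem 4

Write $K(x)=K_x$. From (2.4) and the values of the digamma and trigamma functions at $1/2$ and $3/2$,

$$K'(1)=-\gamma,\qquad K''(1)=\gamma^2+\frac{\pi^2}2,\qquad K''(2)=2\Big\{(2-\gamma)^2+\frac{\pi^2}2-4\Big\}.\tag{B.15}$$

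*Upper bound.* By (B.15), $\log K_\alpha=-\gamma\varepsilon+\pi^2\varepsilon^2/4+O(|\varepsilon|^3)$. Corollary 1 then gives

$$\log H_\alpha\le\frac{1+\log\alpha+\log K_\alpha}\alpha-1=-\gamma\varepsilon+\kappa_+\varepsilon^2+O(|\varepsilon|^3).$$

*Lower bound.* We use (B.14) with $b=1$. Recall that $\beta=1+\eta$ and $\eta=\varepsilon/2$. For $0<|\eta|\le1/8$, put

$$T=|\eta|^{-1/10},\qquad h(t)=(t\wedge T)^\beta-(t\wedge T).$$

The boundaries $t^\beta$ and $t+h$ agree on $[0,T]$, and $t^\beta\ge t^{3/4}$ for $t\ge T$. By (C), for every $\delta$,

$$q_\delta(t^\beta)\ge q_\delta(t+h)\,\mathrm P\{\sqrt2B(t)<t^{3/4}\text{ for all }t\ge T\}.$$

Apply the maximal inequality on the intervals $[2^jT,2^{j+1}T]$. It shows that the last probability is at least

$$1-\sum_{j\ge0}e^{-(2^jT)^{1/2}/8}=1-o(\eta^2).$$

It therefore remains to estimate $\Psi(h)$.

For $t<T$,

$$|h'(t)|\le|\eta|(1+|\log t|)\max(1,t^\eta)\le C|\eta|(t^{-1/4}+t).$$

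The first bound gives $\|h'\|^2=O(\eta^2T\log^2T)$, and hence $\|h'\|^3=o(\eta^2)$. The second shows that $h/\eta$ satisfies (B.7) with a constant independent of $\eta$.

As $\eta\to0$, the function $h/\eta$ converges pointwise to $h_0(t)=t\log t$. By (B.8) and dominated convergence, $Q(h)=\eta^2Q(h_0)+o(\eta^2)$. The exponential decay of $k$ gives $\int hk=K_\beta-1+o(\eta^2)$. Thus (B.10) yields

$$\Psi(h)\ge-\gamma\eta+\tfrac12\{K''(1)+Q(h_0)\}\eta^2+o(\eta^2).\tag{B.16}$$

We now evaluate $Q(h_0)$, writing $\ell=\log4$. Its first two terms are $-K''(2)/2$ and $-\gamma^2$. In the double integral, substitute $s=tz$ and $u=t(1-z)$. We have

$$\Phi_{h_0}(tz,t)=t^2\big\{z(1-z)(\log^2t+2\log t\log z)-z^2\log^2z\big\}.$$

The double integral therefore equals

$$\mathrm E\log^2\zeta+2\,\mathrm E\log\zeta\;\mathrm E\log Z-\mathrm E\frac{Z\log^2Z}{1-Z},\tag{B.17}$$

where $\zeta$ is exponential with mean $4$ and $Z$ has the $\mathrm{Beta}(1/2,1/2)$ distribution. Here

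$$\mathrm E\log\zeta=\ell-\gamma,\qquad\operatorname{Var}(\log\zeta)=\pi^2/6,\qquad\mathrm E\log Z=-\ell.$$

The last expectation in (B.17) is found by differentiating the beta integral twice in its first argument. The resulting identity extends analytically in the second argument to $-1/2$, so

$$\mathrm E\frac{Z\log^2Z}{1-Z}=\frac1\pi\,\frac{d^2}{dx^2}\frac{\Gamma(x)\Gamma(-1/2)}{\Gamma(x-1/2)}\bigg|_{x=3/2}=4\ell-\ell^2-\frac{\pi^2}3.$$

Hence (B.17) equals $\gamma^2+\pi^2/2-4\ell$. With (B.15), this gives $Q(h_0)=4\gamma-\gamma^2-4\ell$, and (B.16) becomes

$$2\Psi(h)\ge-\gamma\varepsilon+\Big(\gamma+\frac{\pi^2}8-\ell\Big)\varepsilon^2+o(\varepsilon^2).\tag{B.18}$$

Finally, the second derivative of $\log A_x$ at $x=1$ is $-1-\pi^2/12$. Since $\beta$ is the midpoint of $1$ and $\alpha$,

$$\frac2\alpha\log a=-\Big(\frac14+\frac{\pi^2}{48}\Big)\varepsilon^2+O(|\varepsilon|^3).\tag{B.19}$$

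Combining (B.14), (B.18) and (B.19) gives $\log H_\alpha\ge-\gamma\varepsilon+\kappa_-\varepsilon^2+o(\varepsilon^2)$. ∎
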